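\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}

\title{Elementary geometry of the spherical midpoint method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The spherical midpoint method of McLachlan, Modin and Verdier is a symplectic
discretization of classical spin systems. They explained this by showing that,
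for Hamiltonians constant on rays, the method is the image of the classical
midpoint method under an extended Hopf map. We give short, self-contained
proofs of both facts.

The two proofs are independent. Symplecticity, for any Hamiltonian and any
number of spins of any lengths, follows from a three-line computation with
determinants and the equality of mixed partial derivatives. The Hopf
description follows by expanding one product of three quaternions. The same
product gives a converse, valid for every step size, and identifies the scheme
as a Riemannian midpoint method.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Heisenberg model of a magnetic chain, each unit vector $w_i\in\RR^3$
precesses about the sum of its two neighbours:
\[
  \dot w_i = w_i\times(w_{i-1}+w_{i+1}).
\]
Replacing the energy $\sum_i w_i\cdot w_{i+1}$ by an arbitrary smooth function
$H$ gives a \emph{spin system},
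\begin{equation}\label{eq:spin}
  \dot w = X_H(w),\qquad X_H(w)_i = w_i\times\nabla_iH(w),\qquad i=1,\dots,n.
\end{equation}
Its flow on $(S^2)^n$ preserves the sum of the area forms. McLachlan, Modin and
Verdier~\cite{MMV14} found a time discretization that has the same property and
needs no auxiliary variables. Their \emph{spherical midpoint method}, with step
size $h$, takes $w$ to $W$ when
\begin{equation}\label{eq:smm}
  W-w = hX_H(u),\qquad u_i=\frac{w_i+W_i}{\abs{w_i+W_i}}.
\end{equation}

The main result of their paper~\cite[\S2.2]{MMV16} consists of a theorem and a
corollary. The theorem says that, if $H$ is constant on rays, an extended Hopf
map $\pi$ intertwines the classical midpoint methods for $H$ and $H\circ\pi$.
The corollary says that \eqref{eq:smm} is symplectic, and that its extension to
spins of arbitrary length is a Lie--Poisson integrator. The proof passes through
four lemmas, the Poisson property of $\pi$, and the theory of collective
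integrators~\cite{MMVcoll}. A further argument in~\cite[\S3]{MMV16} uses
Riemannian submersions and K\"ahler geometry. There is also a direct
proof~\cite[\S2.3]{MMV17}. It replaces $H$, one orbit at a time, by a Hamiltonian
constant on rays, transports covectors by the linearized scheme, and splits the
change in the Poisson bivector into two terms, which vanish for different
reasons. Viviani~\cite{Vi20} later related the method to an isospectral midpoint
scheme, whose Lie--Poisson property comes from reduction of a cotangent bundle.

For one sphere, the map \eqref{eq:smm} already appears in a note of
\v{S}evera~\cite{Se99}. It arises there from a symplectic identification of the
non-antipodal pairs in $S^2\times S^2$ with a disc bundle in $T^*S^2$; the note
indicates, without details, a derivation from Archimedes' theorem on the sphere
and the cylinder. Rios and Ozorio de Almeida record the corresponding identity
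in polar coordinates~\cite[eq.~(3.6)]{RO04}. Oakley and Usher prove an
equivalent statement using a frame of four vector fields and their six
commutators~\cite[Lemma~2.3]{OU16}. Lemma~\ref{lem:area} below is this same
identity, so only its derivation is offered as new.

First, in Section~\ref{sec:symplectic}, we prove the corollary and then the
theorem of~\cite{MMV16}, neither depending on the other. For the corollary, the
idea is to look at both ends of a chord along their bisector $u$. The two area
elements are foreshortened by the same factor, and this factor cancels against
the distance from the centre of the sphere to the chord. What is left is the
familiar argument for the midpoint method in the plane. No auxiliary Hamiltonian,
larger phase space, or linearization of the scheme is needed. For the theorem, we
write a step in the factored form $(1\pm a)x(1\mp a)$, which is the form of
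Viviani's scheme~\cite[Theorem~1]{Vi20}. He observed that in $3\times3$ matrices
the quadratic term drops out when $a\perp x$. In quaternions it becomes a
multiple of $x$, and this is all the theorem requires.

Second, in Section~\ref{sec:riemann}, we read off from the same product the
Riemannian description of the method given in~\cite[\S3.2]{MMV16}. The general
results on submersions in~\cite[\S3.1]{MMV16} are neither used nor reproved.

Our notation is as follows. We write $V=\RR^3$, $V_*=V\setminus\{0\}$, and
$[a,b,c]=a\cdot(b\times c)$ for the determinant. The gradient with respect to
the $i$th spin is $\nabla_i$. Products, inverses and absolute values of
$n$-tuples are taken component by component.

\subsection{Midpoint methods for spins}

The Lie--Poisson bracket on $V_*^n$ is
$\{F,G\}(w)=\sum_i[w_i,\nabla_iF,\nabla_iG]$. Its symplectic leaves are the
products of spheres $\abs{w_i}=r_i$. Two vectors tangent to a sphere have a
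radial cross product, so we can define a two-form $\omega$ on each sphere by
\begin{equation}\label{eq:omega}
  \xi\times\eta=\omega_w(\xi,\eta)\,w,\qquad \xi,\eta\perp w.
\end{equation}
On the unit sphere this is the area form. Let $\Omega$ be the sum of these forms
over the $n$ factors. The identity $(w\times f)\times(w\times g)=[w,f,g]\,w$
gives $\Omega(X_F,X_G)=\{F,G\}$, so $\Omega$ is the symplectic form of the
leaves. A \emph{Lie--Poisson integrator}, that is, one preserving the bracket and
each leaf, is therefore the same as one preserving $\Omega$ and each
length~$\abs{w_i}$.

\begin{definition}
Let $X$ be a vector field on an open subset of a vector space. A pair $(w,W)$ in
this subset is a \textbf{classical midpoint step} for $X$ if its midpoint also
lies in the subset and
\begin{equation}\label{eq:classical}
  W-w=hX\Big(\frac{w+W}{2}\Big).
\end{equation}
\end{definition}

\begin{definition}
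Let $H\in C^\infty(V_*^n)$. A pair $(w,W)$ in $V_*^n$, with $w_i+W_i\neq0$ for
all $i$, is an \textbf{extended spherical midpoint step} if
\begin{equation}\label{eq:extended}
  W-w=hX_H(\Gamma),\qquad \Gamma_i=\sqrt{\abs{w_i}\abs{W_i}}\;u_i,
\end{equation}
with $u_i$ as in \eqref{eq:smm}.
\end{definition}

For unit spins \eqref{eq:extended} is \eqref{eq:smm}, whichever way $H$ is
extended from $(S^2)^n$. These equations are implicit, and by the corresponding
\emph{method} we mean any smooth map $w\mapsto W$, defined on an open set, whose
graph consists of steps. Near a compact set and for small $h$, the implicit
function theorem provides one close to the identity. Our proofs do not assume
that $h$ is small.

\begin{definition}
A function $H\in C^\infty(V_*^n)$ is \textbf{constant on rays} if
$H(\lambda x)=H(x)$ for all $x\in V_*^n$ and $\lambda\in(0,\infty)^n$.
\end{definition}

Differentiating this condition in $\lambda$ and in $x$ gives
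\begin{equation}\label{eq:rays}
  x_i\cdot\nabla_iH(x)=0,\qquad
  \nabla H(\lambda x)=\lambda^{-1}\nabla H(x),\qquad
  X_H(\lambda x)=X_H(x).
\end{equation}
Each $\Gamma_i$ is a positive multiple of $w_i+W_i$. For such $H$, the extended
spherical midpoint steps are thus exactly the classical midpoint steps
for~$X_H$.

\section{Symplectic and Poisson geometry}\label{sec:symplectic}

\subsection{Symplecticity by projection along the bisector}

We begin by comparing the area elements at the two ends of a moving chord. In
this subsection all points depend smoothly on two parameters $t$ and $s$. A dot
denotes $\partial_t$ and a prime denotes $\partial_s$.

\begin{lemma}\label{lem:area}
Let $w$ and $W$ be non-antipodal points on a fixed sphere centred at $0\in V$.
Put $u=(w+W)/\abs{w+W}$ and $v=W-w$. Then
\begin{equation}\label{eq:area}
  \omega_W(\dot W,W')-\omega_w(\dot w,w')
  =\partial_s[u,\dot u,v]-\partial_t[u,u',v].
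\end{equation}
\end{lemma}

\begin{proof}
Write $W=cu+v/2$ and $w=cu-v/2$, where $c>0$. Since $\abs{W}=\abs{w}$, we have
$v\perp u$, and so $u\cdot W=u\cdot w=c$. Taking the inner product of
\eqref{eq:omega} with $u$ gives
\begin{align*}
  c\,\big(\omega_W(\dot W,W')-\omega_w(\dot w,w')\big)
  &=[u,\dot W,W']-[u,\dot w,w']\\
  &=[u,\partial_t(cu),v']+[u,\dot v,\partial_s(cu)]\\
  &=c\,\big([u,\dot u,v']-[u,u',\dot v]\big).
\end{align*}
Cancel $c$. By the product rule, what remains differs from the right-hand side
of \eqref{eq:area} by $2[\dot u,u',v]$. This vanishes, because all three vectors
are orthogonal to $u$.
\end{proof}

\begin{theorem}\label{thm:symplectic}
For every $H\in C^\infty(V_*^n)$, the extended spherical midpoint
method~\eqref{eq:extended} is a Lie--Poisson integrator. In particular, the
spherical midpoint method~\eqref{eq:smm} is symplectic on $(S^2)^n$.
\end{theorem}

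\begin{proof}
The chord $v_i=W_i-w_i=h\,\Gamma_i\times\nabla_iH(\Gamma)$ is orthogonal to
$w_i+W_i$. Hence $\abs{W_i}=\abs{w_i}=:r_i$ and $\Gamma_i=r_iu_i$. Let $w(t,s)$
lie in one leaf, so that the $r_i$ are constant, and put $S=hH(\Gamma)$. Since
$\abs{u_i}=1$ and $\dot u_i\perp u_i$,
\[
  \sum_i[u_i,\dot u_i,v_i]
  =h\sum_i r_i\,(u_i\times\dot u_i)\cdot\big(u_i\times\nabla_iH(\Gamma)\big)
  =h\sum_i r_i\,\dot u_i\cdot\nabla_iH(\Gamma)
  =\partial_tS,
\]
and likewise $\sum_i[u_i,u_i',v_i]=\partial_sS$. Summing \eqref{eq:area} over
the spins, we obtain
\[
  \Omega_W(\dot W,W')-\Omega_w(\dot w,w')
  =\partial_s\partial_tS-\partial_t\partial_sS=0.\qedhere
\]
\end{proof}

\subsection{Intertwining by a quaternion product}

Identify $V$ with the imaginary part of the quaternions $\HH$, and let
$\HH_*=\HH\setminus\{0\}$. For $a,x\in V$ we have $ax=-a\cdot x+a\times x$, so
orthogonal vectors anticommute. The \emph{extended Hopf map} is
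\[
  \pi\colon\HH_*^n\to V_*^n,\qquad \pi(z)=\tfrac14\,z\kk\bar z,
\]
and it satisfies $\pi(qz)=q\,\pi(z)\,\bar q$. Let $\pair{\cdot}{\cdot}$ be the
Euclidean inner product. We give $\HH^n\simeq T^*\RR^{2n}$ the constant
symplectic form $\pair{\xi\kk}{\eta}$, for which
$X_F=-(\nabla F)\kk$.\footnote{The arXiv version of~\cite{MMV16} prints the
opposite sign. By \eqref{eq:lift}, that sign would make $\pi$ carry
$X_{H\circ\pi}$ to $-X_H$. We use the sign for which $\pi$ is a Poisson map, as
the argument there requires.}
If $g=\nabla H(\pi(y))$, then the derivative of $H\circ\pi$ at $y$ in the
direction $\eta$ is
\[
  \tfrac14\pair{g}{\eta\kk\bar y+y\kk\bar\eta}
  =\tfrac12\pair{g}{\eta\kk\bar y}
  =-\tfrac12\pair{gy\kk}{\eta}.
\]
Therefore
\begin{equation}\label{eq:lift}
  X_{H\circ\pi}(y)=-\tfrac12\,\nabla H(\pi(y))\,y .
\end{equation}

From now on $H$ is constant on rays. For $x\in V_*^n$ put
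$a=a(x)=\frac h4\nabla H(x)$. By \eqref{eq:rays}, $a$ anticommutes with $x$, so
$axa=\abs{a}^2x$. This gives the formula on which the rest of the paper rests:
\begin{equation}\label{eq:parabola}
  \gamma_x(s):=(1-sa)\,x\,(1+sa)=(1-s^2\abs{a}^2)\,x+2s\,x\times a,
  \qquad s\in\RR.
\end{equation}

\begin{lemma}\label{lem:steps}
Let $H$ be constant on rays. If $\abs{a_i(x)}<1$ for all $i$, then
$(\gamma_x(-1),\gamma_x(1))$ is a classical midpoint step for $X_H$. Every
classical midpoint step for $X_H$ arises from exactly one such $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:parabola}, the pair has difference $4x\times a=hX_H(x)$ and
midpoint $(1-\abs{a}^2)x$. The factors $1-\abs{a_i}^2$ are positive, so $X_H$
takes the same value at this midpoint as at $x$. This proves the first claim.

A step is determined by its midpoint $m$, so for the second claim we must solve
$(1-\abs{a(x)}^2)x=m$ with $x=\lambda m$ and $\lambda\in(0,\infty)^n$. By
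\eqref{eq:rays}, this reads $\lambda_i-\abs{a_i(m)}^2/\lambda_i=1$, which has
exactly one positive root for each $i$. For that root,
$1-\abs{a_i(x)}^2=1/\lambda_i>0$.
\end{proof}

Call a pair $(z,Z)$ in $\HH_*^n$ \emph{acute} if $\pair{z_i}{Z_i}>0$ for all
$i$. This is automatic when $Z$ is close to $z$.

\begin{theorem}\label{thm:hopf}
Let $H\in C^\infty(V_*^n)$ be constant on rays. Then $\pi$ intertwines the
classical midpoint methods for $X_H$ and $X_{H\circ\pi}$. More precisely, for
every $h$:
\begin{enumerate}
  \item If $(z,Z)$ is an acute step for $X_{H\circ\pi}$, then $(\pi(z),\pi(Z))$
  is a step for $X_H$.
  \item If $(w,W)$ is any step for $X_H$ and $\pi(z)=w$, then there is exactly
  one acute step $(z,Z)$ for $X_{H\circ\pi}$ with $\pi(Z)=W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $y\in\HH_*^n$, $x=\pi(y)$ and $a=a(x)$. By \eqref{eq:lift}, the step for
$X_{H\circ\pi}$ with midpoint $y$ is $z=(1+a)y$, $Z=(1-a)y$. Hence
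\[
  \pi(z)=\gamma_x(-1),\qquad \pi(Z)=\gamma_x(1),\qquad
  \pair{z_i}{Z_i}=(1-\abs{a_i}^2)\abs{y_i}^2,
\]
and (1) is the first claim of Lemma~\ref{lem:steps}.

In (2), the second claim of the lemma determines $x$, hence $a$, and this forces
$y=(1+a)^{-1}z$. That choice works, because
$\pi(y)=(1+a)^{-1}w\,(1-a)^{-1}=x$.
\end{proof}

\begin{remark}
Part~(1) is the theorem of~\cite[\S2.2]{MMV16}, where the implicit method is
treated as a map and the choice of solution is left tacit. Part~(2) shows that
choosing acute solutions loses no step on $V_*^n$, however large $h$ is. Some
choice is necessary. Take $n=1$, $H(w)=\kk\cdot w/\abs{w}$, $h=8$, and the step
for $X_{H\circ\pi}$ whose midpoint is any point over $x=\ii$. Then $a=2\kk$, and
the projected pair has midpoint $-3\ii$ and difference $-8\jj$, whereas
$hX_H(-3\ii)=8\jj$.
\end{remark}

\section{Riemannian geometry}\label{sec:riemann}

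So far only the end points of the parabolas \eqref{eq:parabola} have been used.
The curves themselves are geodesics of the metric
\begin{equation}\label{eq:metric}
  \mathsf g_w(\xi,\eta)=\sum_i\frac{\xi_i\cdot\eta_i}{\abs{w_i}}
\end{equation}
found in~\cite[\S3.2]{MMV16}. The following definition is that
of~\cite[\S3.1]{MMV16}, with the parameter interval rescaled and the choice of
geodesic made explicit.

\begin{definition}
A \textbf{Riemannian midpoint step} for a vector field $X$ on
$(V_*^n,\mathsf g)$ is the pair of end points $(\gamma(-1),\gamma(1))$ of a
geodesic $\gamma\colon[-1,1]\to V_*^n$ such that
\begin{equation}\label{eq:riemann}
  2\gamma'(0)=hX(\gamma(0))
\end{equation}
and $\gamma_i(\pm1)\cdot\gamma_i(0)>0$ for all $i$.
\end{definition}

The inequalities hold for the short geodesic between nearby points. They exclude
geodesics that turn through half a revolution or more about the origin. The next
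proof uses the complex squaring map, as does~\cite[\S2.1]{MMV16}.

\begin{proposition}
Let $H\in C^\infty(V_*^n)$ be constant on rays. Then the Riemannian, classical
and extended spherical midpoint methods for $X_H$ have the same steps. In
particular, all three are Lie--Poisson integrators.
\end{proposition}

\begin{proof}
We first check that $\gamma_x$ is a geodesic. The metric is a product, so we can
treat one component at a time and omit its index. If $a=0$, the curve is
constant. Otherwise it lies in the punctured plane spanned by $x$ and
$x\times a$. This plane is totally geodesic, since reflection in it is an
isometry of \eqref{eq:metric}. Identify it with $\CC\setminus\{0\}$, preserving
Euclidean lengths, so that $x>0$ and $x\times a=\ii\abs{a}x$. Then
\eqref{eq:parabola} becomes
\[
  \gamma_x(s)=\zeta(s)^2,\qquad \zeta(s)=\sqrt{x}\,(1+\ii s\abs{a}).
\]
The substitution $w=\zeta^2$ turns $\abs{\ud w}^2/\abs{w}$ into the flat metric
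$4\abs{\ud\zeta}^2$, and $\zeta(s)$ is affine in $s$. So $\gamma_x$ is a
geodesic.

Since $\gamma_x(0)=x$ and $2\gamma_x'(0)=hX_H(x)$, the geodesics satisfying
\eqref{eq:riemann} are precisely the curves $\gamma_x$. Moreover,
$\gamma_x(\pm1)_i\cdot x_i=(1-\abs{a_i}^2)\abs{x_i}^2$ is positive exactly when
$\abs{a_i}<1$. By Lemma~\ref{lem:steps}, the Riemannian steps are the classical
ones. By \eqref{eq:rays} these are the extended spherical ones, to which
Theorem~\ref{thm:symplectic} applies.
\end{proof}

\end{document}
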